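\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nB}{\mathcal{B}}
\newcommand{\nF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\TV}{\mathrm{TV}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Zero-one laws for L\'evy processes with values in Suslin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous process with independent increments in a Suslin group lies in a given coset of a Borel subgroup with probability zero or one. All Polish groups are covered, and neither normality of the subgroup nor symmetry of the process is assumed. A version for L\'evy processes with jumps is given. The zero-one law for absolute continuity, on the other hand, is false: we construct a symmetric Brownian motion in a compact connected group whose law has, at every positive time, both an absolutely continuous and a singular part with respect to Haar measure.
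\end{abstract}

\maketitle

\section{Introduction}
We study zero-one laws for processes with independent increments in groups which are neither commutative nor finite-dimensional. The state space is a \emph{Suslin group}, for instance any Polish group. A basic fact about a Gaussian measure on a vector space is that every measurable subgroup has measure zero or one. Our first main result is that this remains true in all Suslin groups:

\begin{theorem*}[Zero-one law]
Let $X$ be a continuous process with independent increments in a Suslin group $G$, starting at the identity. For every Borel subgroup $H$ of $G$, every $g\in G$ and every $t\ge0$,
$$\PP(X_t\in gH)\in\{0,1\}.$$
\end{theorem*}

The increments need not be stationary. If they are, $X$ is called a Brownian motion and its laws $(\mu_t)$ form a Gaussian semigroup.

For vector spaces the law is due to Kallianpur \cite{Kal} and Jain \cite{Jain}, and for metric abelian groups to Byczkowski \cite{By}. Janssen \cite{Ja1,Ja2} treated infinitely divisible measures on abelian and on locally compact groups. On a general Polish group, Byczkowski and Hulanicki \cite{BH} showed in 1983 that a \emph{normal} Borel subgroup with $\mu_t(H)>0$ for \emph{all} $t$ has full measure, a single $t$ being enough if the Gaussian semigroup is symmetric. Byczkowska and Byczkowski \cite{BB2,BB3} later admitted arbitrary Borel subgroups for \emph{symmetric} semigroups. To our knowledge, the problem of removing these restrictions has remained open.

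They exclude natural examples. A Brownian flow on a compact manifold is a Brownian motion in the homeomorphism group, and it is usually not symmetric if it has a drift. The $C^r$-diffeomorphisms, the bi-Lipschitz homeomorphisms and the stabiliser of a point form Borel subgroups which are not normal.

The proof uses the conditional probabilities of $\{X_t\in gH\}$ given the past and given the future increments. Conditioning on the future shows that, at small times, one coset carries almost all the mass. This forces a gap in the range of the martingale obtained by conditioning on the past, and the martingale can cross the gap only when $X$ jumps. The argument also shows how jumps modify the law:

\begin{theorem*}
Let $X$ be a L\'evy process in $G$ with L\'evy measure $\nu$, and put $\lambda(gH):=\nu(G\setminus gHg^{-1})$. If some coset of $H$ has positive probability at some positive time, then there are $\varepsilon>0$ and cosets $z(s)$ such that
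$$\PP\big(X_s\in z(s)\text{ for all }s\le t\big)=\exp\Big(-\int_0^t\lambda(z(s))\dd s\Big)>0,\qquad t\le\varepsilon.$$
\end{theorem*}

A second zero-one law concerns Haar measure. By Siebert's theorem \cite{Sie}, a Gaussian semigroup on a connected Lie group is either absolutely continuous or singular. For locally compact abelian groups the question goes back to Fel'dman, cf.\ \cite{Fe}, and the alternative was recently established in the second countable case by Zhao \cite[Theorem~16.1]{Zh}. Bendikov and Saloff-Coste \cite{BS} proved dichotomy results for central Gaussian semigroups on compact groups; see \cite{SC} for the surrounding theory. Our second main result is that Siebert's theorem does not extend to compact connected groups:

\begin{theorem*}[Lebesgue decomposition]
On a group $\prod_k\SO(n_k)$ there is a symmetric Gaussian semigroup $(\mu_t)$ such that, for every $t>0$, the absolutely continuous part of $\mu_t$ is equivalent to Haar measure and has mass
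\begin{equation}\label{eq:alpha}
\alpha(t):=\PP\Big(\sum_{j=1}^\infty\frac{\gamma_j^2}{\pi^2j^2}>\frac1{t^2}\Big)\in(0,1).
\end{equation}
Here the $\gamma_j$ are independent standard normal variables.
\end{theorem*}

All factors are driven by one common real Brownian motion $W$. Given $W$, they are independent, and the size of $\min_y\int_0^t(W_s-y)^2\dd s$ decides whether their product law is equivalent to Haar measure or singular to it. A shared real Brownian motion together with independent central heat processes is also used in \cite{Zh} to study measure classes of Gaussian laws. We claim no novelty for the comparison of two Gaussian laws with each other. For the comparison with Haar measure we know of no earlier counterexample.

Sections~\ref{sec:prelim} and~\ref{sec:levy} collect what we need about Suslin groups and processes in them. Cosets of positive measure are analysed in Section~\ref{sec:cosets}, and the factors of the counterexample in Section~\ref{sec:orth}, which can be read independently. The three results above are Theorems~\ref{thm:01}, \ref{thm:jumps} and~\ref{thm:mixed} in Section~\ref{sec:main}. Two standard facts on orthogonal groups are proved in the appendix.

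\section{Preliminaries}\label{sec:prelim}
\subsection{Groups.}
A \emph{Suslin group} is a Hausdorff topological group $G$ which is a continuous image of a Polish space. Its identity is denoted by $e$. We use the following facts, cf.\ \cite[Part~I, Chapter~II]{Sch}. The spaces $G$ and $G\times G$ are completely regular and hereditarily Lindel\"of. Hence $\nB(G\times G)=\nB(G)\otimes\nB(G)$, the bounded continuous functions generate $\nB(G)$, and $\{e\}$ is a countable intersection of neighbourhoods. In particular, products and pointwise limits of $G$-valued random variables are random variables. There is a continuous metric on $G$, and it has the same Borel sets as the given topology.

Throughout, $H$ is a Borel subgroup and $G/H$ is the set of left cosets. An element $z\in G/H$ is regarded as a Borel subset of $G$. No topology or $\sigma$-algebra on $G/H$ is used.

\subsection{Measures.}
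For probability measures on a group, $\mu*\mu'$ is the law of $UU'$, where $U\sim\mu$ and $U'\sim\mu'$ are independent. The measure $\mu$ is \emph{symmetric} if $U^{-1}\sim\mu$. We put $\|\mu-\mu'\|_\TV:=\sup_B|\mu(B)-\mu'(B)|$. The Hellinger affinity of $\mu$ and $\mu'$ is at least $1-\|\mu-\mu'\|_\TV$, so Kakutani's theorem contains the following statement.

\begin{theorem}[Kakutani \cite{Kak}]\label{thm:kak}
For each $k$, let $\eta_k$ and $m_k$ be equivalent probability measures. If $\sum_k\|\eta_k-m_k\|_\TV<\infty$, then $\bigotimes_k\eta_k$ and $\bigotimes_km_k$ are equivalent.
\end{theorem}

\section{L\'evy processes in Suslin groups}\label{sec:levy}
For a process $X=(X_t)_{t\ge0}$ in $G$ with c\`adl\`ag paths and $X_0=e$ we write
$$X_{s,t}:=X_tX_s^{-1},\quad \Delta X_t:=X_tX_{t-}^{-1},\quad \nF_{s,t}:=\sigma(X_{s,r}:s\le r\le t),\quad \nF_t:=\nF_{0,t}.$$

\begin{definition}
$X$ is an \emph{additive process} if $X_{s,t}$ is independent of $\nF_s$ for all $s<t$, and $\Delta X_t=e$ a.s.\ for each $t>0$. It is a \emph{L\'evy process} if, moreover, the law $\mu_{t-s}$ of $X_{s,t}$ depends only on $t-s$. A \emph{Brownian motion} is a continuous L\'evy process. A L\'evy process is \emph{symmetric} if all $\mu_t$ are.
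\end{definition}

For an additive process, $\nF_s$ and $\nF_{s,t}$ are independent. The other convention for increments, $X_s^{-1}X_t$, is reduced to ours by passing to $X^{-1}$. This does not affect the zero-one law, since a right coset of $H$ is a left coset of a conjugate of $H$.

\begin{lemma}\label{lem:fields}
Let $X$ be additive and $T>0$. Then $\nF_{t,T}$ increases to $\nF_T$ as $t\searrow0$. Up to null sets, $\nF_t$ increases to $\nF_T$ as $t\nearrow T$.
\end{lemma}
\begin{proof}
We have $X_r=\lim_{t\searrow0}X_{t,r}$ for $r>0$, and $X_T=\lim_{t\nearrow T}X_t$ a.s.
\end{proof}

The next statement is classical for Polish groups. We deal with measurability through a weaker metric, as Baumgartner \cite[Section~5]{Ba} does in locally convex Suslin spaces.

\begin{proposition}\label{prop:poisson}
Let $X$ be a L\'evy process. The points $(t,\Delta X_t)$ with $\Delta X_t\ne e$ form a Poisson point process with intensity $\mathrm{d}t\otimes\nu$, where $\nu$ is a $\sigma$-finite measure on $G\setminus\{e\}$, the \emph{L\'evy measure}.
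\end{proposition}
\begin{proof}
The paths are c\`adl\`ag for a continuous metric on $G$, with the same left limits, and this metric is separable and has the same Borel sets. Thus the jumps can be enumerated measurably. Applied to $X_{s,s+\cdot}$, this shows that the number $n_{s,t}(B)$ of times $r\in(s,t]$ with $\Delta X_r\in B\setminus\{e\}$ is $\nF_{s,t}$-measurable. It is finite if $B$ misses a neighbourhood of $e$, because $X_{r_j}$ and $X_{r_j-}$ have a common limit along any bounded strictly monotone sequence $(r_j)$.

For disjoint Borel sets $B_1,\dots,B_l$ of this kind, $(n_{0,t}(B_i))_{i\le l}$ is a piecewise constant L\'evy process in $\RR^l$ whose jumps are coordinate vectors. Its components are therefore independent Poisson processes. Countably many such sets cover $G\setminus\{e\}$, and the claim follows.
\end{proof}

The following property is familiar from Feller processes. It is essential here that $f$ need not be continuous.

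\begin{lemma}\label{lem:mart}
Let $X$ be additive, $T>0$, and $f\colon G\to\RR$ bounded and Borel. Then
$$u(t,x):=\EE f(X_{t,T}\,x),\qquad t\in[0,T],\ x\in G,$$
is jointly measurable and $u(t,X_t)=\EE[f(X_T)\mid\nF_t]$. Almost surely, $t\mapsto u(t,X_t)$ is c\`adl\`ag and its left limit at every $t\in(0,T]$ is $u(t,X_{t-})$.
\end{lemma}
\begin{proof}
The first two assertions follow from Fubini's theorem and independence, since $(t,\omega)\mapsto X_t(\omega)$ is measurable by right continuity.

Let $f$ be continuous. If $t_j\to t$ and $x_j\to x$, then $X_{t_j,T}x_j\to X_{t,T}x$ a.s., as $\Delta X_t=e$ a.s. So $u$ is sequentially continuous, which gives the path property.

The functions $f$ with the path property form a vector space. Suppose that $f_j$ belong to it and that $f_j\to f$ boundedly and pointwise. Then $u_j\to u$ pointwise, and by Doob's inequality
$$\EE\sup_{t\le T}|u_i(t,X_t)-u_j(t,X_t)|^2\le4\,\EE|f_i(X_T)-f_j(X_T)|^2\longrightarrow0 .$$
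Along a subsequence, $u_j(t,X_t)$ therefore converges a.s.\ uniformly in $t$. The limit $u(t,X_t)$ is c\`adl\`ag with left limits $\lim_ju_j(t,X_{t-})=u(t,X_{t-})$. The functional monotone class theorem completes the proof.
\end{proof}

\section{Cosets of positive measure}\label{sec:cosets}
Let $X$ be an additive process. Its \emph{concentration function} with respect to $H$ is
$$Q(t):=\max_{z\in G/H}\PP(X_t\in z).$$
The maximum exists because the cosets are disjoint.

\begin{lemma}\label{lem:Q}
$Q$ is non-increasing. If $Q(T)>0$ for some $T>0$, then $Q(t)\to1$ as $t\searrow0$.
\end{lemma}
\begin{proof}
Let $0<t\le T$ and $z\in G/H$. Since $X_T=X_{t,T}X_t$ and $X_t$ is independent of $\nF_{t,T}$,
$$\PP(X_T\in z\mid\nF_{t,T})=\PP(X_t\in x^{-1}z)\big|_{x=X_{t,T}}\le Q(t).$$
Taking expectations gives $Q(T)\le Q(t)$. Along a sequence $t\searrow0$, the left-hand side converges a.s.\ to the indicator of $\{X_T\in z\}$, by Lemma~\ref{lem:fields} and martingale convergence. If this event has positive probability, it follows that $Q(t)\to1$.
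\end{proof}

\begin{proposition}\label{prop:curve}
Suppose that $q:=Q(T)>\frac12$. For $t\le T$ let $z(t)$ be the unique coset with $\PP(X_t\in z(t))>\frac12$. Then
$$\Gamma:=\{(t,x)\in(0,T]\times G:\ xz(t)\ne z(t)\}$$
is a Borel set. For every $s\le T$, the events
$$\{X_t\in z(t)\text{ for all }t\le s\}\quad\text{and}\quad\{(t,\Delta X_t)\notin\Gamma\text{ for all }0<t\le s\}$$
coincide up to a null set and have positive probability.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:mart} to the indicator of $z(T)$. The value $u(t,x)$ depends only on the coset $z=xH$ and equals $u(t,z):=\PP(X_{t,T}z=z(T))$. Each element of $G$ acts injectively on $G/H$, so these events are disjoint for different $z$. Hence
$$\sum_{z\in G/H}u(t,z)\le1 .$$
As $\EE u(t,X_t)=q$, there is a coset $z'$ with $r:=u(t,z')\ge q$, and $u(t,z)\le1-r$ for all other cosets. With $\beta:=\PP(X_t\in z')$ we get $\frac12<q\le\beta r+(1-\beta)(1-r)$. This forces $\beta>\frac12$, that is, $z'=z(t)$. Thus for all $t\le T$ and $x\in G$,
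\begin{equation}\label{eq:gap}
u(t,x)\ge q\quad\text{if }x\in z(t),\qquad u(t,x)\le1-q\quad\text{if }x\notin z(t).
\end{equation}
In particular, $\{(t,x):x\in z(t)\}=\{u>\frac12\}$ is Borel. Moreover, $xz(t)=z(t)$ holds if and only if $\PP(xX_t\in z(t))>\frac12$. By Fubini's theorem, $\Gamma$ is Borel.

Let $I_t$ be the indicator of $\{X_t\in z(t)\}$. By \eqref{eq:gap} and Lemma~\ref{lem:mart}, almost surely $I$ is c\`adl\`ag and, for all $t\in(0,T]$, $I_{t-}$ is the indicator of $\{X_{t-}\in z(t)\}$. Put $\tau:=\inf\{t\le T:I_t=0\}$, with $\inf\emptyset=\infty$. Then $\tau>0$, and $I_\tau=0$ if $\tau\le T$. For $0<t\le\min\{\tau,T\}$ we have $X_{t-}\in z(t)$, hence $X_t\in\Delta X_t\,z(t)$. For these $t$, therefore, $I_t=0$ if and only if $(t,\Delta X_t)\in\Gamma$. So both events in the statement equal $\{\tau>s\}$ a.s.

Finally, the maximal inequality for the non-negative martingale $1-u(t,X_t)$ and \eqref{eq:gap} give $\PP(\tau\le T)\le(1-q)/q<1$.
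\end{proof}

\section{Brownian motions in orthogonal groups}\label{sec:orth}
We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. For an integer $k\ge5$ let
$$p:=k^6,\qquad N:=p+1,\qquad R:=\lceil\ee^{2k}\rceil,\qquad n=n_k:=N+R .$$
Then $R>N$. The index $k$ is mostly suppressed. A sequence is called \emph{negligible} if it is $O(\ee^{-ck})$ for some $c>0$; powers of $k$ and $N$ do not affect this property. For a continuous function $w\colon[0,\infty)\to\RR$ and $s\le t$ put
$$V_{s,t}=V_{s,t}(w):=\min_{y\in\RR}\int_s^t(w_r-y)^2\dd r .$$

\subsection{A linear equation.}
Identify $\RR^N$ isometrically with the space of symmetric tensors in $(\RR^2)^{\otimes p}$. For a $2\times2$ matrix $g$, let $\pi(g)$ and $\pi'(g)$ be the restrictions to this space of $g^{\otimes p}$ and of $\sum_{i=1}^pI^{\otimes(i-1)}\otimes g\otimes I^{\otimes(p-i)}$. Testing on tensors $v^{\otimes p}$ shows that $\|\pi(g)\|=\|g\|^p$. Let $P_\theta$ be the orthogonal projection onto the line through $(\cos\theta,\sin\theta)$, and define
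$$F(x):=k^{-3}\pi'(P_{x/k}),\qquad\sigma(x):=(2F(x))^{1/2},\qquad x\in\RR .$$
The matrix $F(x)$ is symmetric and $0\le F(x)\le k^3I$. If $O_x\in\SO(N)$ is the image under $\pi$ of the rotation by the angle $x/k$, then $(O_x)$ is a one-parameter group and
\begin{equation}\label{eq:conj}
\sigma(x)=O_x\,\sigma(0)\,O_x^{-1}.
\end{equation}
Given $w$, let $\Phi_{s,t}$ solve $\partial_t\Phi_{s,t}=-F(w_t)\Phi_{s,t}$ with $\Phi_{s,s}=I$. As $F\ge0$, we have $\|\Phi_{s,t}\|\le1$.

\begin{lemma}\label{lem:Phi}
For fixed $w$ and $T$, uniformly in $0\le s\le t\le T$,
$$\log\|\Phi_{s,t}\|=-kV_{s,t}+O(1)\qquad(k\to\infty).$$
\end{lemma}
\begin{proof}
Let $s<t$. We have $\Phi_{s,t}=\pi(g_t)$, where $\partial_tg_t=-k^{-3}P_{w_t/k}\,g_t$ and $g_s=I$. Hence
$$g_t=I-k^{-3}\Sigma+O(k^{-6}),\qquad\Sigma:=\int_s^tP_{w_r/k}\dd r .$$
Since $2P_\theta-I=\left(\begin{smallmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{smallmatrix}\right)$, the smaller eigenvalue of $\Sigma$ is
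$$\ell=\frac12\Big(t-s-\Big|\int_s^t\ee^{2\ii w_r/k}\dd r\Big|\Big).$$
If $\bar w$ is the mean of $w$ over $[s,t]$, Taylor's formula gives
$$\int_s^t\ee^{2\ii(w_r-\bar w)/k}\dd r=t-s-2k^{-2}V_{s,t}+O(k^{-3}).$$
The main term is non-negative for large $k$, because $V_{s,t}\le(t-s)\sup_{[0,T]}w^2$. So $\ell=k^{-2}V_{s,t}+O(k^{-3})$. For $k^3\ge T$ we have $\|I-k^{-3}\Sigma\|=1-k^{-3}\ell$, and thus $\|g_t\|=1-k^{-5}V_{s,t}+O(k^{-6})$. Raising this to the power $p=k^6$ proves the lemma.
\end{proof}

\subsection{Construction of the process.}
Matrices of size $n$ are written in blocks according to $\RR^n=\RR^N\oplus\RR^R$. The upper left $N\times N$ block of $U$ is its \emph{corner} $c(U)$. Let $K:=\{I\}\oplus\SO(R)$, and identify $O_x$ with $O_x\oplus I=\exp(x\Theta)$. The normalised Haar measures of $\SO(n_k)$ and $K$ are $m_k$ and $m_K$. We give $\mathfrak{so}(n)$ the inner product $\frac12\operatorname{tr}(\xi^\top\xi')$, and $\SO(n)$ the associated bi-invariant distance $d$. The \emph{standard Brownian motion} in $\SO(n)$ is the solution of the Stratonovich equation $\mathrm{d}L=\circ\,\mathrm{d}\Xi\,L$, $L_0=I$, with $\Xi$ a standard Brownian motion in $\mathfrak{so}(n)$; likewise for $K$. At positive times its law is invariant under conjugation and has a strictly positive density, and it converges to Haar measure in total variation.

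Choose $\kappa=\kappa_k$ so large that the law of the standard Brownian motion in $K$ is within $\ee^{-k}$ of $m_K$ in total variation at all times $\ge\kappa^2/k$. Take the following independent standard Brownian motions: one process $W$ in $\RR$, and for each $k$ processes $B$ in the $N\times R$ matrices, $\Xi^1$ in $\mathfrak{so}(n)$ and $\Xi^2$ in the Lie algebra of $K$. Put
\begin{equation}\label{eq:Xi}
\mathrm{d}\Xi:=R^{-1/2}\begin{pmatrix}0&\sigma(W)\dd B\\-\mathrm{d}B^\top\sigma(W)&0\end{pmatrix}+k^{1/4}R^{-1/2}\dd\Xi^1+\kappa\dd\Xi^2 .
\end{equation}
Let $Y=Y^k$ solve $\mathrm{d}Y=\circ\,\mathrm{d}\Xi\,Y$, $Y_0=I$, and set $X^k_t:=O_{W_t}^{-1}Y^k_t$.

\begin{proposition}\label{prop:BM}
$X:=(X^k)_{k\ge5}$ is a symmetric Brownian motion in $\prod_{k\ge5}\SO(n_k)$. Its projection to each finite subproduct has an elliptic generator.
\end{proposition}
\begin{proof}
Put $\tilde B:=\int O_W^{-1}\dd B$ and $\tilde\Xi^1:=\int O_W^{-1}\dd\Xi^1\,O_W$. By L\'evy's characterisation, $W$ and all the processes $\tilde B,\tilde\Xi^1,\Xi^2$, $k\ge5$, are again independent standard Brownian motions. The covariation of $W$ and $\Xi$ vanishes and $O_x$ commutes with $K$. So the product rule and \eqref{eq:conj} give $\mathrm{d}X^k=\circ\,\mathrm{d}\Lambda^k\,X^k$ with
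$$\Lambda^k=-W\Theta+R^{-1/2}\begin{pmatrix}0&\sigma(0)\tilde B\\-\tilde B^\top\sigma(0)&0\end{pmatrix}+k^{1/4}R^{-1/2}\,\tilde\Xi^1+\kappa\,\Xi^2 .$$
Any finitely many $\Lambda^k$ form a centred Brownian motion in the Lie algebra of the corresponding subproduct. It is non-degenerate because of the terms $\tilde\Xi^1$. The projection of $X$ is thus a Brownian motion whose generator is an elliptic sum of squares of invariant vector fields. Such a generator is self-adjoint for Haar measure, so the laws are symmetric. All these properties of the increments pass to the infinite product.
\end{proof}

For the rest of this section fix $t>0$ and a continuous function $w$. Let $\eta_k^w$ be the law of $Y^k_t$ when $W$ is replaced by $w$ in \eqref{eq:Xi}. Let $Y^\circ$ be the solution when, in addition, the last two terms of \eqref{eq:Xi} are dropped, and let $\eta^\circ$ be the law of $Y^\circ_t$. Finally, let $h$ be the law of the standard Brownian motion in $\SO(n)$ at time $t_k:=t\sqrt k/R$, and $h'$ the law of the one in $K$ at time $\kappa^2t$.

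\begin{lemma}\label{lem:factor}
$\eta^\circ$ is invariant under conjugation by $K$, and $\eta^w_k=h*h'*\eta^\circ$.
\end{lemma}
\begin{proof}
Conjugation by $I\oplus a\in K$ replaces $B$ by $Ba^\top$ in the first term of \eqref{eq:Xi}, and $Ba^\top$ has the same law as $B$. This gives the first assertion.

Let $\rho$ be a finite-dimensional unitary representation of $\SO(n)$. By It\^o's formula, $M_s:=\EE\rho(Y_s)$ solves $M'_s=(\mathcal L^\circ_s+\mathcal L^1+\mathcal L^2)M_s$, where the three matrices are the images under $\rho$ of the generators belonging to the three terms of \eqref{eq:Xi}. The matrix $\mathcal L^1$ commutes with $\rho(\SO(n))$. By the invariance just noted, $\mathcal L^\circ_s$ commutes with $\rho(K)$, hence with $\mathcal L^2$. Therefore $M_t=\ee^{t\mathcal L^1}\ee^{t\mathcal L^2}\EE\rho(Y^\circ_t)$, and the Peter--Weyl theorem gives the second assertion.
\end{proof}

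\subsection{Corners.}
Let $U\in\SO(n)$ be random and independent of $B$. Put $A_s:=c(Y^\circ_sU)$ and let $C_s$ be the lower left block of $Y^\circ_sU$, so that $A_s^\top A_s+C_s^\top C_s=I$. Since $\mathrm{d}B\,\mathrm{d}B^\top=R\,I\dd s$, the It\^o form of the equation for the corner is
$$\mathrm{d}A_s=-F(w_s)A_s\dd s+R^{-1/2}\sigma(w_s)\dd B_s\,C_s .$$
Consequently,
\begin{equation}\label{eq:duhamel}
A_s=\Phi_{0,s}A_0+R^{-1/2}\int_0^s\Phi_{r,s}\,\sigma(w_r)\dd B_r\,C_r .
\end{equation}
It\^o's isometry reads $\EE|\int\Psi\dd B\,\Psi'|^2=\EE\int|\Psi|^2|\Psi'|^2\dd r$. With $|\sigma|^2\le2k^3N$ and $|C_r|^2\le N$ it yields
\begin{equation}\label{eq:var}
\EE|A_s-\Phi_{0,s}A_0|^2\le2k^3N^2t/R,\qquad s\le t .
\end{equation}
Each entry of a Haar distributed matrix has second moment $1/n$, so
\begin{equation}\label{eq:haar}
\int|c(U)|^2\dd m_k(U)\le N^2/R .
\end{equation}

\begin{lemma}\label{lem:couple}
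If $V_{0,t}>1$, there is a coupling $(A,A')$ of the laws of the corner under $\eta^\circ$ and under $m_k$ such that $\sqrt R\,\EE|A-A'|$ is negligible.
\end{lemma}
\begin{proof}
Write $C_r=J_rS_r$, where $S_r:=(I-A_r^\top A_r)^{1/2}$ and $J_r$ is an $R\times N$ matrix with $J_r^\top J_r=I$, chosen as a Borel function of $C_r$. Then $\beta:=\int\mathrm{d}B\,J$ is a standard Brownian motion in the $N\times N$ matrices. The matrix
$$Z:=\int_0^t\Phi_{r,t}\,\sigma(w_r)\dd\beta_r$$
has a deterministic integrand, so its law does not depend on the law of $U$. By \eqref{eq:duhamel},
$$\sqrt R\,A_t-Z=\sqrt R\,\Phi_{0,t}A_0+\int_0^t\Phi_{r,t}\,\sigma(w_r)\dd\beta_r\,(S_r-I).$$
The first term on the right has Hilbert--Schmidt norm at most $\sqrt{RN}\,\|\Phi_{0,t}\|$. This is negligible by Lemma~\ref{lem:Phi}, as $V_{0,t}>1$. Next, $1-\sqrt{1-x}\le x$ on $[0,1]$ gives $|S_r-I|^2\le N\|A_r\|^4\le N\|A_r\|^2$. By \eqref{eq:var}, the second moment of the second term is at most
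\begin{equation}\label{eq:second}
2k^3N^2\int_0^t\Big(2\|\Phi_{r,t}\|^2\|\Phi_{0,r}\|^2+\frac{4k^3N^2t}{R}\Big)\dd r .
\end{equation}
The function $r\mapsto V_{0,r}+V_{r,t}$ is continuous on $[0,t]$. It has no zero, since otherwise the continuous function $w$ would be constant on $[0,t]$. Its minimum is therefore positive, and \eqref{eq:second} is negligible by Lemma~\ref{lem:Phi}.

So $\EE|\sqrt R\,A_t-Z|$ is negligible, uniformly in the law of $U$. We use this for $U=I$ and for $U\sim m_k$; in the latter case $Y^\circ_tU\sim m_k$. Gluing the two joint laws of $(A_t,Z)$ along their common second marginal gives the coupling.
\end{proof}

\subsection{Distance to Haar measure.}
Define
$$D_k:=\{U\in\SO(n_k):\ \|c(U)\|>kN/\sqrt R\}.$$
These sets do not depend on $w$ or $t$, and $m_k(D_k)\le k^{-2}$ by \eqref{eq:haar}.

\begin{proposition}\label{prop:regimes}
\begin{enumerate}
\item If $V_{0,t}(w)>1$, then $\|\eta_k^w-m_k\|_\TV$ is negligible.
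\item If $V_{0,t}(w)<1$, then $1-\eta^w_k(D_k)$ is negligible.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): By Lemma~\ref{lem:factor}, $m_K*\eta^\circ$ is invariant under left and right multiplication by $K$, and so is $m_k$. Take $(A,A')$ from Lemma~\ref{lem:couple}, and $Z_1,Z_2\sim m_K$ independent of it and of each other. By Lemma~\ref{lem:lift},
$$U:=Z_1\,\mathsf s(A)\,Z_2\sim m_K*\eta^\circ,\qquad U':=Z_1\,\mathsf s(A')\,Z_2\sim m_k,$$
and $d(U,U')\le C_0|A-A'|$ on the event $E:=\{\|A\|\le\frac12,\ \|A'\|\le\frac12\}$. The probability of $E^c$ is negligible by \eqref{eq:haar} and Lemma~\ref{lem:couple}. Since $h*m_k=m_k$ and $t_k\ge t/R$, Lemma~\ref{lem:smooth} gives
$$\|h*m_K*\eta^\circ-m_k\|_\TV\le\EE\|h*\delta_U-h*\delta_{U'}\|_\TV\le\PP(E^c)+\frac{C_0\sqrt R}{2\sqrt t}\,\EE|A-A'|,$$
which is negligible. For $k\ge1/t$ we have $\|h'-m_K\|_\TV\le\ee^{-k}$, and (1) follows from Lemma~\ref{lem:factor}.

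(2): Let $L$ be a standard Brownian motion in $\SO(n)$ and $U\in\SO(n)$ fixed. Each entry $x_s$ of $L_sU$ satisfies $\mathrm{d}x_s=-\frac{n-1}2x_s\dd s+\mathrm{d}M_s$ for a martingale with $\mathrm{d}\langle M\rangle_s\le\mathrm{d}s$, because the columns of $L_sU$ are unit vectors. Hence
$$\EE|c(L_{t_k}U)-a\,c(U)|^2\le N^2t_k,\qquad\text{where }a:=\ee^{-(n-1)t_k/2}\in[\ee^{-t\sqrt k},1].$$
Multiplication by an element of $K$ does not change the corner. So Lemma~\ref{lem:factor} and \eqref{eq:var} with $A_0=I$ give
$$R\int|c(U)-a\,\Phi_{0,t}|^2\dd\eta^w_k(U)\le2N^2t\sqrt k+4k^3N^2t .$$
The right-hand side and $kN$ grow polynomially in $k$, whereas $a\sqrt R\,\|\Phi_{0,t}\|$ grows exponentially by Lemma~\ref{lem:Phi}. Chebyshev's inequality gives (2).
\end{proof}

\section{Zero-one laws and Lebesgue decomposition}\label{sec:main}
\begin{theorem}[Zero-one law]\label{thm:01}
Let $X$ be a continuous additive process in a Suslin group $G$ and $H$ a Borel subgroup. Then $\PP(X_T\in gH)\in\{0,1\}$ for all $g\in G$ and $T\ge0$.
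\end{theorem}
\begin{proof}
Let $T>0$ and $Q(T)>0$. It suffices to show $Q(T)=1$. We first note:
\begin{equation}\label{eq:local}
Q(\varepsilon)=1\quad\text{for some }\varepsilon\in(0,T].
\end{equation}
Indeed, $Q(\varepsilon)>\frac12$ for small $\varepsilon$ by Lemma~\ref{lem:Q}. As $X$ has no jumps, Proposition~\ref{prop:curve} shows that $X_\varepsilon\in z(\varepsilon)$ a.s.

Put $t^*:=\sup\{t\le T:Q(t)=1\}>0$, and let $z$ be any coset. For $t<t^*$, $X_t$ lies a.s.\ in one coset $z(t)$. The event $\{X_{t^*}\in z\}$ thus agrees a.s.\ with $\{X_{t,t^*}z(t)=z\}$ and is independent of $\nF_t$. By Lemma~\ref{lem:fields} it is independent of itself. Since $Q(t^*)\ge Q(T)>0$, there is $a\in G$ with $X_{t^*}\in aH$ a.s.

Suppose that $t^*<T$. The process $X'_r:=X_{t^*,t^*+r}$ is continuous and additive. Almost surely, $X_{t^*+r}\in gaH$ if and only if $X'_r\in g\,aHa^{-1}$. So the concentration function of $X'$ with respect to $aHa^{-1}$ is $Q(t^*+\cdot)$. By \eqref{eq:local}, applied to this process and this subgroup, $Q(t^*+\varepsilon)=1$ for some $\varepsilon\in(0,T-t^*]$. This contradicts the definition of $t^*$. Hence $t^*=T$ and $Q(T)=1$.
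\end{proof}

As stationarity is not required, the theorem also applies to whole paths. Subgroups of paths were considered earlier in \cite{BB1}.

\begin{corollary}
Let $X$ be a continuous additive process in a Polish group $G$.
\begin{enumerate}
\item For every Borel action of $G$ on a standard Borel space and every point $x$ of that space, the law of $X_tx$ is a Dirac measure or has no atoms.
\item The path $(X_t)_{t\le T}$ lies in a given coset of a Borel subgroup of $C([0,T];G)$ with probability zero or one.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take for $H$ the stabiliser of $x$. For (2), note that $s\mapsto(X_{\min\{s,t\}})_{t\le T}$ is a continuous additive process in the Polish group $C([0,T];G)$, with pointwise multiplication and the compact-open topology.
\end{proof}

Part (1) of the next theorem makes no assumption on $H$ or $X$. Part (2) recovers the form of the law known from \cite{Ja1,Ja2,BB2,BB3}.

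\begin{theorem}\label{thm:jumps}
Let $X$ be a L\'evy process in a Suslin group $G$ with L\'evy measure $\nu$, and let $H$ be a Borel subgroup with $Q(T)>0$ for some $T>0$. Put $\lambda(gH):=\nu(G\setminus gHg^{-1})$.
\begin{enumerate}
\item There are $\varepsilon>0$ and cosets $z(s)$, $s\le\varepsilon$, such that $\int_0^\varepsilon\lambda(z(s))\dd s<\infty$ and
$$\PP\big(X_s\in z(s)\text{ for all }s\le t\big)=\exp\Big(-\int_0^t\lambda(z(s))\dd s\Big),\qquad t\le\varepsilon .$$
\item If $H$ is normal or $X$ is symmetric, then $\nu(G\setminus H)<\infty$ and $Q(t)\ge\ee^{-t\nu(G\setminus H)}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): By Lemma~\ref{lem:Q} we can apply Proposition~\ref{prop:curve} on some interval $[0,\varepsilon]$. If $z(s)=gH$, the section of $\Gamma$ at $s$ is $G\setminus gHg^{-1}$. By Proposition~\ref{prop:poisson}, the probability that no jump up to time $t$ falls into $\Gamma$ is $\exp(-\int_0^t\lambda(z(s))\dd s)$. This probability is positive, so the integral is finite.

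(2): If $H$ is normal, then $\lambda\equiv\nu(G\setminus H)$, and (1) gives the claim for $t\le\varepsilon$. A product of two cosets is a coset, so $Q(s+t)\ge Q(s)Q(t)$, and the bound extends to all $t$.

If $X$ is symmetric and $X'$ is an independent copy, then $\mu_{2t}(H)=\PP((X'_t)^{-1}X_t\in H)\ge Q(t)^2$, which tends to $1$ as $t\searrow0$. After decreasing $\varepsilon$, we thus have $z(s)=H$ for all $s\le\varepsilon$. We conclude as before, using $\mu_{s+t}(H)\ge\mu_s(H)\mu_t(H)$.
\end{proof}

\begin{example}
The conjugates of $H$ in (1) cannot be replaced by $H$. Let $G$ be the isometry group of $\RR$ and $H=\{\mathrm{id},-\mathrm{id}\}$ the stabiliser of $0$. Let $X$ translate at unit speed and apply $-\mathrm{id}$ at the times of a Poisson process of rate one. Then $\nu(G\setminus H)=0$. Without jumps, $X_t(0)=t$. Given a positive number of jumps, $X_t(0)$ is a non-constant affine function of the jump times and has no atoms. So $Q(t)=\ee^{-t}$, in agreement with (1), and the conclusion of (2) fails.
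\end{example}

\begin{theorem}[Lebesgue decomposition]\label{thm:mixed}
Let $(\mu_t)$ be the symmetric Gaussian semigroup of Proposition~\ref{prop:BM} on $G=\prod_{k\ge5}\SO(n_k)$, and let $m$ be the normalised Haar measure of $G$. For every $t>0$, the absolutely continuous part of $\mu_t$ is equivalent to $m$ and has the mass $\alpha(t)$ defined in \eqref{eq:alpha}. The function $\alpha$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,1)$. In particular, no $\mu_t$ with $t>0$ is absolutely continuous, and none is singular.
\end{theorem}
\begin{proof}
Put $V:=V_{0,t}(W)$. By scaling, $V$ has the law of $t^2V_{0,1}(W)$. Parseval's identity for the cosine basis and integration by parts give
$$V_{0,1}(W)=\sum_{j=1}^\infty\frac{\gamma_j^2}{\pi^2j^2},\qquad\gamma_j:=\sqrt2\int_0^1\sin(\pi js)\dd W_s,$$
with independent standard normal $\gamma_j$. The first term has a positive density on $(0,\infty)$, and the sum of the others is smaller than any given positive number with positive probability. So $V_{0,1}(W)$ has a positive density on $(0,\infty)$. This proves the claim about $\alpha$, and shows that $\PP(V>1)=\alpha(t)$ and $\PP(V=1)=0$.

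Given $W=w$, the matrices $Y^k_t$ are independent with laws $\eta^w_k$. The conditional law of $X_t$ is therefore a left translate of $\bigotimes_k\eta^w_k$. Each $\eta^w_k$ is equivalent to $m_k$ by Lemma~\ref{lem:factor}, since $h$ has a strictly positive density. If $V_{0,t}(w)>1$, the conditional law is equivalent to $m$ by Proposition~\ref{prop:regimes}~(1) and Theorem~\ref{thm:kak}. Hence the measure $\PP(X_t\in\cdot\,,\,V>1)$ is equivalent to $m$, and it has mass $\alpha(t)$.

Let $D$ be the set of $(U_k)\in G$ with $U_k\in D_k$ for infinitely many $k$. As $m_k(D_k)\le k^{-2}$, we have $m(D)=0$. The corners of $X^k_t$ and $Y^k_t$ have the same norm. So Proposition~\ref{prop:regimes}~(2) and the Borel--Cantelli lemma show that $X_t\in D$ a.s.\ on $\{V<1\}$. Thus $\PP(X_t\in\cdot\,,\,V<1)$ is singular. The two measures add up to $\mu_t$.
\end{proof}

The construction has a finite-dimensional consequence. For non-negatively curved diffusions, Salez \cite{Sal} showed that convergence to equilibrium is abrupt (there is a \emph{cutoff}) whenever the product of the spectral gap and the mixing time diverges. This fails for invariant metrics on orthogonal groups. As in Aldous' example for Markov chains, cf.\ \cite[Chapter~18]{LP}, the reason is that one random variable, which does not concentrate, decides when mixing occurs.

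\begin{corollary}
The processes $X^k$ are Brownian motions for right-invariant Riemannian metrics on $\SO(n_k)$. Their spectral gaps tend to infinity, while for every $t>0$
$$\lim_{k\to\infty}\|\PP(X^k_t\in\cdot\,)-m_k\|_\TV=1-\alpha(t)\in(0,1).$$
\end{corollary}
\begin{proof}
The first assertion follows from the proof of Proposition~\ref{prop:BM}. The Dirichlet form of $X^k$ dominates $\sqrt k/R$ times that of the standard Brownian motion, whose gap is $(n-1)/2$. So the gap is at least $\sqrt k/2$. The distance in question lies between $\PP(X^k_t\in D_k)-k^{-2}$ and $\EE\|\eta_k^W-m_k\|_\TV$. Both bounds tend to $\PP(V<1)$ by Proposition~\ref{prop:regimes} and dominated convergence.
\end{proof}

\paragraph*{Open questions.} The dimensions $n_k$ in Theorem~\ref{thm:mixed} tend to infinity. We do not know whether a Gaussian measure of mixed type exists on a product of compact simple Lie groups of bounded dimension, such as $\mathrm{SU}(2)^{\mathbb N}$.

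\appendix
\section{Some facts on orthogonal groups}
We keep the notation of Section~\ref{sec:orth}. For an $N\times N$ matrix $A$ with $\|A\|\le1$, consider its Halmos dilation
$$\mathsf s(A):=\begin{pmatrix}A&-(I-AA^\top)^{1/2}\\(I-A^\top A)^{1/2}&A^\top\end{pmatrix}\oplus I_{R-N}.$$
It is orthogonal, since $A^\top(I-AA^\top)^{1/2}=(I-A^\top A)^{1/2}A^\top$. Its determinant is $1$ at $A=0$, hence everywhere by continuity.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Let $\eta$ be a probability measure on $\SO(n)$ which is invariant under left and right multiplication by $K$. Then $\eta$ is the law of $Z_1\mathsf s(A)Z_2$, where $Z_1,Z_2\sim m_K$ and $A\sim\eta\circ c^{-1}$ are independent.
\item There is an absolute constant $C_0$ with $d(\mathsf s(A),\mathsf s(A'))\le C_0|A-A'|$ whenever $\|A\|,\|A'\|\le\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Let $U\in\SO(n)$ have corner $A$. Its lower left block is $J(I-A^\top A)^{1/2}$ for an isometry $J\colon\RR^N\to\RR^R$. As $R>N$, some $a\in\SO(R)$ maps the columns of $J$ to the first $N$ coordinate vectors. Then $(I\oplus a)U$ and $\mathsf s(A)$ have the same first $N$ columns, so $U\in K\mathsf s(A)K$. Hence $Z_1UZ_2$ and $Z_1\mathsf s(A)Z_2$ have the same law. Integrate over $U\sim\eta$.

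(2): The Taylor coefficients of $\sqrt{1-x}$ are bounded by $1$ in modulus. On the convex set $\{\|A\|\le\frac12\}$, the derivative of $A\mapsto(A^\top A)^j$ in a direction $E$ has Hilbert--Schmidt norm at most $2j\,2^{-(2j-1)}|E|$, and the same holds for $(AA^\top)^j$. So the derivative of $\mathsf s$ is bounded there by an absolute constant. The image under $\mathsf s$ of the segment from $A$ to $A'$ therefore has length at most $C_0|A-A'|$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $h$ be the law of the standard Brownian motion $L$ in $\SO(n)$ at a time $\tau>0$. For $U,U'\in\SO(n)$,
$$\|h*\delta_U-h*\delta_{U'}\|_\TV\le\frac{d(U,U')}{2\sqrt\tau}.$$
\end{lemma}
\begin{proof}
Write $U'=\exp(\xi)U$ with $\xi\in\mathfrak{so}(n)$ of length $d(U,U')$. As $h$ is invariant under conjugation, $h*\delta_{U'}$ is the law of $\exp(\xi)L_\tau U$. The adjoint action is isometric, so $s\mapsto\exp(s\xi/\tau)L_s$ is driven by a standard Brownian motion in $\mathfrak{so}(n)$ with drift $\xi/\tau$. By the Cameron--Martin formula, the relative entropy of the two driving processes on $[0,\tau]$ is $d(U,U')^2/(2\tau)$. Pinsker's inequality gives the assertion.
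\end{proof}

\end{document}
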